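\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\sfd}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Geo}{\operatorname{Geo}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Optimal maps in the sub-Finsler Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Monge problem for the squared distance in the three-dimensional Heisenberg group with an arbitrary left-invariant sub-Finsler distance. An optimal map exists whenever the first marginal is absolutely continuous, and it can be taken invertible if the second one is too. The norm need not be smooth or strictly convex. In particular the result covers polygonal norms, for which geodesics branch and the measure contraction property fails. Uniqueness holds for all such marginals exactly when the norm is strictly convex.
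\end{abstract}

\maketitle

\section{Introduction}

Let $\mu_0,\mu_1$ be Borel probability measures on a metric space $(X,\sfd)$, and let $\Pi(\mu_0,\mu_1)$ be the set of probability measures on $X\times X$ having them as marginals. For a cost $c$, typically $c=\sfd^2$, Kantorovich's problem is
\begin{equation}\label{E:K}
\min_{\pi\in\Pi(\mu_0,\mu_1)}\int c(x,y)\,\pi(dxdy).
\end{equation}
Monge's problem asks for a minimiser of the form $(Id,T)_\sharp\mu_0$; such a $T$ is called an optimal map. Since a map cannot split mass, one assumes that $\mu_0$ is absolutely continuous with respect to a reference measure.

For $c=\sfd^2$ the problem was solved by Brenier \cite{Bre} in Euclidean space and by McCann \cite{Mc} on Riemannian manifolds. The later results closest to ours are due to
\begin{itemize}
\item[-] Ambrosio and Rigot \cite{AR} for the sub-Riemannian Heisenberg groups, and Agrachev--Lee \cite{AL} and Figalli--Rifford \cite{FR} for wider classes of smooth nonholonomic structures;
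\item[-] Carlier, De Pascale and Santambrogio \cite{CDS} for an arbitrary norm on $\R^2$, and Bardelloni--Bianchini \cite{BB} for convex costs on $\R^n$;
\item[-] Gigli \cite{Gi}, Cavalletti--Huesmann \cite{CH} and Kell \cite{Ke} for metric measure spaces that satisfy a non-branching condition together with a curvature or volume contraction bound.
\end{itemize}

The simplest space that is nonholonomic and has a general norm is the first Heisenberg group $\Hei$, with the Carnot--Carath\'eodory distance $\sfd$ induced by a norm $\|\cdot\|$ on the horizontal plane and with the Lebesgue measure $\mm$. Non-smooth norms are natural here: by Pansu's theorem \cite{Pa}, the asymptotic cones of the discrete Heisenberg group with its word metrics are exactly of this kind, with polygonal norms.

The theorems above do not reach this setting. The space never satisfies $\CD(K,N)$ \cite{BMRT} (see \cite{MR} for all sub-Finsler Carnot groups). It satisfies no measure contraction property $\MCP(K,N)$ if the norm fails to be $C^1$ or strongly convex \cite{BT,BMRT}. Its geodesics may branch, and the gradient of a Kantorovich potential may fail to determine the destination of a point. As far as we know, the existence of optimal maps was open for general norms, already for $\ell^1$. We prove it for all of them.

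We allow any cost
\begin{equation}\label{E:cost}
c=\psi\circ\sfd,\qquad \psi\in C^1([0,\infty);[0,\infty))\ \text{ strictly convex},\quad \psi(0)=0,
\end{equation}
for instance $c=\sfd^p$ with $1<p<\infty$. To select one optimal plan we use the auxiliary cost
\begin{equation}\label{E:kappa}
\kappa(x,y):=\frac{|x^{-1}y|^2}{1+\sfd(x,y)^4},
\end{equation}
where $|\cdot|$ is the Euclidean norm of $\Hei=\R^3$; the notation is fixed in Section \ref{S:prel}.

\begin{theorem}\label{T:main}
Let $\|\cdot\|$ be any norm on $\R^2$ and let $c$ be as in \eqref{E:cost}. Let $\mu_0,\mu_1$ be probability measures on $\Hei$ such that $\mu_0\ll\mm$ and \eqref{E:K} is finite.
\begin{enumerate}
\item Among the optimal plans there is exactly one that minimises $\int\kappa\,d\pi$, and it is induced by a map $T$. If also $\mu_1\ll\mm$, then $T$ is essentially invertible and its inverse is an optimal map from $\mu_1$ to $\mu_0$.
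\item If the norm is strictly convex, the optimal plan is unique, and $\mu_0$-a.e.\ $x$ is joined to $T(x)$ by a unique geodesic.
\end{enumerate}
\end{theorem}

The assumption in (2) is sharp. Corollary \ref{C:equiv} shows that strict convexity is equivalent to uniqueness of optimal plans, and also to the essential non-branching of $(\Hei,\sfd,\mm)$.

The proof has two parts. In Sections \ref{S:geo} and \ref{S:plans} we differentiate a Kantorovich potential, as in \cite{AR,AL,FR}. We show that its differential determines the geodesic, unless the vertical derivative vanishes and the horizontal gradient is normal to a segment $F$ of the unit sphere. In Section \ref{S:main} we treat this remaining case, where the mass travels along curves with velocity parallel to a vector of $F$. This constraint is neither convex nor invariant under Euclidean translations. It becomes a strictly convex constraint, however, when the source point moves in a vertical plane parallel to $F$, and exchanging destinations within such a plane leaves the cost unchanged.

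Several ideas come from the Euclidean theory. The reduction to the faces of the unit ball is that of \cite{CDS}. Selection by a secondary variational problem is used in \cite{AKP}. The exchange at density points follows Champion--De Pascale \cite{CDP}; see also Jimenez--Santambrogio \cite{JS} for convex constraints. Both parts of our proof use that the horizontal layer is two-dimensional, and we make no claim about higher Heisenberg groups or about the cost $c=\sfd$.

\section{Preliminaries}\label{S:prel}

\subsection{The sub-Finsler distance}
For $u,a\in\R^2$ put $J(u_1,u_2):=(-u_2,u_1)$ and $\omega(u,a):=Ju\cdot a$. The Heisenberg group is $\Hei=\R^2\times\R$ with the product
$$
(u,z)(u',z')=\big(u+u',\,z+z'+\tfrac12\omega(u,u')\big).
$$
Thus $g^{-1}=-g$, left translations are affine maps, and
\begin{equation}\label{E:conj}
(u,z)\,(a,b)\,(u,z)^{-1}=\big(a,\,b+\omega(u,a)\big).
\end{equation}
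A Lipschitz curve $t\mapsto(u_t,z_t)$ is \emph{horizontal} if $\dot z_t=\frac12\omega(u_t,\dot u_t)$ a.e., and its length is $\int\|\dot u_t\|\,dt$. The distance $\sfd(x,y)$ is the infimum of the lengths of horizontal curves from $x$ to $y$. We write $\|\cdot\|_*$ for the dual norm.

We use the following standard facts, see \cite{LD}. The distance is left-invariant, proper and geodesic, and
\begin{equation}\label{E:box}
C^{-1}\big(|u|+|z|^{1/2}\big)\le \sfd\big(0,(u,z)\big)\le C\big(|u|+|z|^{1/2}\big).
\end{equation}
Here and below $C$ depends only on the norm. Every $\sfd$-ball of radius $r$ has measure $r^4\mm(B_1(0))$, so Lebesgue's density theorem holds for $\sfd$-balls as well as for Euclidean ones. We denote by $\Geo(\Hei)$ the set of constant speed minimising geodesics defined on $[0,1]$. A geodesic of length $\ell$ is horizontal, with $\|\dot u_t\|=\ell$ a.e. By \eqref{E:box}, the function $\kappa$ is bounded; it is also continuous and symmetric.

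Given $\gamma\in\Geo(\Hei)$ from $x$ to $y$, we always write
$$
\ell:=\sfd(x,y),\qquad g_t=(u_t,z_t):=x^{-1}\gamma_t .
$$
One can insert a segment into $\gamma$ at time $t$, at the price of moving the initial point:
\begin{equation}\label{E:insert}
\sfd\big(x\,(a,\omega(u_t,a)),\,y\big)\le \ell+\|a\|,\qquad \forall a\in\R^2,\ t\in[0,1].
\end{equation}
Indeed, by \eqref{E:conj} the left translate of $\gamma|_{[0,t]}$ that starts at $x\,(a,\omega(u_t,a))$ ends at $\gamma_t\,(a,0)$. From there we return to $\gamma_t$ along a horizontal segment and then follow $\gamma|_{[t,1]}$.

\begin{lemma}\label{L:lip}
For all $x\ne y$ and $(a,b)\in\Hei$,
\begin{equation}\label{E:lip}
\sfd\big(x\,(a,b),y\big)\le\sfd(x,y)+\|a\|+C\frac{|b|}{\sfd(x,y)}.
\end{equation}
In particular $\sfd(\cdot,y)$ is locally Lipschitz on $\Hei\setminus\{y\}$ for the Euclidean distance.
\end{lemma}

\begin{proof}
Take a geodesic from $x$ to $y$ and let $M:=\max_t|u_t|$. Then $|z_1|\le CM\ell$, so \eqref{E:box} gives $\ell\le C(M+\sqrt{M\ell})$, that is $M\ge\ell/C$. Choose $t$ with $|u_t|=M$ and set $a':=b\,Ju_t/M^2$, so that $\omega(u_t,a')=b$. Since
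$$
(a,b)=(a',b)\,(-a',0)\,(a,0),
$$
\eqref{E:insert} bounds the left hand side of \eqref{E:lip} by $\ell+2\|a'\|+\|a\|$, and $\|a'\|\le C|b|/\ell$. The last assertion follows because $|x^{-1}x'|\le C(1+|x|)\,|x-x'|$.
\end{proof}

\subsection{Optimal plans}
Let $P_1$ be the projection on the first factor, and for $\Gamma\subset\Hei\times\Hei$ put $\Gamma(x):=\{y:(x,y)\in\Gamma\}$. Assume that \eqref{E:K} is finite. We recall three results; for the first two see \cite[Chapters 4 and 5]{Vi}, in particular Theorem 5.10 and its proof.
\begin{itemize}
\item[(a)] The optimal plans form a nonempty, convex, weakly compact set. A plan is optimal if and only if it is concentrated on a $c$-cyclically monotone set, and then its support is $c$-cyclically monotone.
\item[(b)] If $\Gamma\neq\emptyset$ is $c$-cyclically monotone, there is an upper semicontinuous $\varphi:\Hei\to[-\infty,\infty)$, finite on $P_1(\Gamma)$, such that
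\begin{equation}\label{E:pot}
\varphi(x')-\varphi(x)\le c(x',y)-c(x,y),\qquad\forall (x,y)\in\Gamma,\ x'\in\Hei .
\end{equation}
\item[(c)] For a lower semicontinuous cost with values in $[0,\infty]$, every optimal plan of finite cost is concentrated on a Borel set that is cyclically monotone for that cost \cite{AP,BGMS}.
\end{itemize}
We call an optimal plan \emph{selected} if it minimises $\int\kappa\,d\pi$ among the optimal plans. By (a), the selected plans form a nonempty convex set. They satisfy the usual secondary monotonicity.

\begin{lemma}\label{L:second}
A selected plan $\pi$ is concentrated on a $\sigma$-compact set $\Gamma_*\subset\supp\pi$ with the following property. If $(x,y),(x',y')\in\Gamma_*$ and
\begin{equation}\label{E:tie}
c(x,y')+c(x',y)=c(x,y)+c(x',y'),
\end{equation}
then $\kappa(x,y)+\kappa(x',y')\le\kappa(x,y')+\kappa(x',y)$.
\end{lemma}

\begin{proof}
Take $\varphi$ from (b) with $\Gamma=\supp\pi$, and let $\varphi^c(y):=\inf_x\{c(x,y)-\varphi(x)\}$. Both functions are upper semicontinuous and $\varphi(x)+\varphi^c(y)\le c(x,y)$. Hence the set $Z$ where equality holds is closed. It is $c$-cyclically monotone and contains $\supp\pi$.

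By (a), every plan in $\Pi(\mu_0,\mu_1)$ concentrated on $Z$ is optimal. Therefore $\pi$ is optimal for the lower semicontinuous cost equal to $\kappa$ on $Z$ and to $+\infty$ elsewhere. By (c) and inner regularity, $\pi$ is concentrated on a $\sigma$-compact set $\Gamma_*\subset\supp\pi$ that is cyclically monotone for this cost. Finally, if $(x,y),(x',y')\in Z$ satisfy \eqref{E:tie}, then $(x,y')$ and $(x',y)$ belong to $Z$ too.
\end{proof}

\section{Geodesics with a prescribed covector}\label{S:geo}

The geodesics of $(\Hei,\sfd)$ are known from the work of Busemann \cite{Bu} and Berestovski\u\i\ \cite{Be}. We need a more specific fact: every subgradient of the distance is a Pontryagin multiplier for every geodesic between the two points. We prove it directly, with no regularity of the norm.

\begin{definition}
Let $x\neq y$. We call $(h,\lambda)\in\R^2\times\R$ a \emph{covector of $(x,y)$} if
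\begin{equation}\label{E:cov}
\sfd\big(x\,(a,b),y\big)\ge\sfd(x,y)-h\cdot a-\lambda b+o(|a|+|b|)\qquad\text{as }(a,b)\to0 .
\end{equation}
\end{definition}

For $\|h\|_*=1$ let $F_h:=\{v:\|v\|=1,\ h\cdot v=1\}$, which is a point or a segment. In the second case we call $h$ \emph{flat}. The segments $F_h$ have pairwise disjoint relative interiors in the unit sphere, so there are at most countably many flat $h$. There are none exactly when the norm is strictly convex.

\begin{proposition}\label{P:geo}
Let $(h,\lambda)$ be a covector of $(x,y)$ and let $\gamma$ be any geodesic from $x$ to $y$. Then $\|h\|_*=1$, and:
\begin{enumerate}
\item if $\lambda\ne0$ or $h$ is not flat, then $\gamma$, and hence $y$, is determined by $x,\ell,h,\lambda$;
\item if $\lambda=0$, then $h\cdot u_1=\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $h_t:=h+\lambda Ju_t$.

\medskip
{\bf Step 1.} We claim that
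\begin{equation}\label{E:PMP}
\|h_t\|_*=1\quad\text{for all }t,\qquad h_t\cdot\dot u_t=\ell\quad\text{for a.e. }t .
\end{equation}
Combining \eqref{E:insert} with \eqref{E:cov} gives $-h_t\cdot a\le\|a\|+o(|a|)$, whence $\|h_t\|_*\le1$.

Next we delete from $\gamma$ the time interval $[t,t+\ve]$. Write $g_t^{-1}g_{t+\ve}=(a,b)$. Then $a=u_{t+\ve}-u_t$, and $|b|\le C\ell^2\ve^2$ by \eqref{E:box}. By \eqref{E:conj},
$$
x':=x\,g_{t+\ve}\,g_t^{-1}=x\,\big(a,\,b+\omega(u_t,a)\big).
$$
The left translate of $\gamma|_{[0,t]}$ that starts at $x'$ ends at $\gamma_{t+\ve}$, so $\sfd(x',y)\le(1-\ve)\ell$. Now \eqref{E:cov} yields
$$
h_t\cdot(u_{t+\ve}-u_t)\ge\ve\ell+o(\ve).
$$
Thus $h_t\cdot\dot u_t\ge\ell=\|\dot u_t\|$ for a.e.\ $t$. Together with $\|h_t\|_*\le1$ and the continuity of $h_t$, this proves \eqref{E:PMP}.

\medskip
{\bf Step 2.} Suppose $\lambda\neq0$. Describe the dual unit sphere in polar coordinates by a positive Lipschitz function $r(\theta)$, and write $h_t=r(\theta_t)(\cos\theta_t,\sin\theta_t)$ with $\theta_t$ Lipschitz. For a.e.\ $t$,
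$$
r(\theta_t)^2\,\dot\theta_t=\omega(h_t,\dot h_t)=\lambda\,Jh_t\cdot J\dot u_t=\lambda\ell .
$$
Hence $\int_{\theta_0}^{\theta_t}r^2\,d\theta=\lambda\ell t$, which determines $h_t$. So $u_t=\lambda^{-1}J^{-1}(h_t-h)$ is determined, and so is its horizontal lift $\gamma$.

Suppose $\lambda=0$. Then \eqref{E:PMP} says that $\dot u_t\in\ell F_h$ for a.e.\ $t$. This gives $h\cdot u_1=\ell$, and it determines $\gamma$ when $F_h$ is a point.
\end{proof}

We now describe the pairs that can occur in the undetermined case. Fix a flat $h$ and write
$$
F_h=\{\bar v+we:\ |w|\le1\},\qquad h\cdot\bar v=1,\quad h\cdot e=0,\quad \sigma:=\omega(\bar v,e)\neq0 .
$$
Every $g\in\Hei$ can be written uniquely as $g=(s\bar v+we,z)$. We regard $s,w,z$ as linear functions of $g$. Note that $s:\Hei\to\R$ is a homomorphism and that $s(x^{-1}y)\le\sfd(x,y)$. Define
$$
R_h:=\{(x,y):\ \sfd(x,y)=s(x^{-1}y)\},\qquad G(g):=|z|-\frac{|\sigma|}{4}\,(s^2-w^2).
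$$
The set $R_h$ is closed. It is the causal relation of the sub-Lorentzian Heisenberg group, and (1) below is known in that context \cite{Gr}.

\begin{lemma}\label{L:face}
Let $\ell>0$.
\begin{enumerate}
\item If $s(x^{-1}y)=\ell$, then $(x,y)\in R_h$ if and only if $G(x^{-1}y)\le0$.
\item The function $G$ is convex on the plane $\{s=\ell\}$. If $g_1\ne g_2$ lie in this plane and $G(g_1),G(g_2)\le0$, then $G\big(\frac{g_1+g_2}2\big)<0$.
\item Let $V:=\{s=0\}$, and define the linear automorphism $A_\ell$ of $V$ by $A_\ell(ae,b):=(ae,\,b-\frac12\sigma\ell a)$. If $s(x^{-1}y)=\ell$, then
\begin{equation}\label{E:shift}
(x\delta)^{-1}y=x^{-1}y-A_\ell\delta,\qquad\forall\delta\in V .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x^{-1}y=(\ell\bar v+we,z)$. We have $\sfd(x,y)=\ell$ exactly when this point is reached from $0$ in time $\ell$ by a horizontal curve with velocity in $F_h$. Such a curve projects to $t\bar v+f(t)e$, where $f$ is $1$-Lipschitz, $f(0)=0$ and $f(\ell)=w$. Its final height is
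$$
\frac\sigma2\int_0^\ell\big(tf'(t)-f(t)\big)\,dt=\sigma\Big(\frac{\ell w}2-\int_0^\ell f\,dt\Big).
$$
The admissible $f$ form a convex set, which is nonempty if and only if $|w|\le\ell$. Its largest element is $\min\{t,w+\ell-t\}$ and its smallest is $\max\{-t,w-\ell+t\}$. Their integrals are $\frac{\ell w}2\pm\frac{\ell^2-w^2}4$, and (1) follows.

(2) Convexity is clear. If $w(g_1)\ne w(g_2)$, use the strict convexity of $w^2$. Otherwise $z(g_1)$ and $z(g_2)$ are distinct points of the interval $\{|z|\le\frac{|\sigma|}4(\ell^2-w^2)\}$, and their midpoint is interior to it.

(3) Multiply out $(-ae,-b)\,(\ell\bar v+we,z)$, using $\omega(-ae,\ell\bar v+we)=\sigma\ell a$.
\end{proof}

\section{Existence of covectors along optimal plans}\label{S:plans}

In this section we show that, in any optimal plan, all the destinations of a typical point lie at the same distance from it and have a common covector.

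\begin{proposition}\label{P:plans}
Let $\Gamma\subset\Hei\times\Hei$ be closed and $c$-cyclically monotone. For $\mm$-a.e.\ $x\in P_1(\Gamma)$ one of the following holds:
\begin{enumerate}
\item $\Gamma(x)=\{x\}$;
\item there are $\ell>0$ and $(h,\lambda)$ such that, for every $y\in\Gamma(x)$, we have $\sfd(x,y)=\ell$ and $(h,\lambda)$ is a covector of $(x,y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $\psi'$ is nonnegative and strictly increasing.

\medskip
{\bf Step 1.} Points that stay at rest.

Let $S:=\{x:(x,x)\in\Gamma\}$, and let $x\in S$ be a density point of $S$ for $\sfd$-balls. We show that $\Gamma(x)=\{x\}$. Suppose instead that $y\in\Gamma(x)$ and $\ell:=\sfd(x,y)>0$, and let $\gamma$ be a geodesic from $x$ to $y$. By density there are $x_t\in S$ with $\sfd(x_t,\gamma_{t/\ell})=o(t)$ as $t\downarrow0$. Monotonicity for the pairs $(x,y)$ and $(x_t,x_t)$ gives
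$$
\psi(\ell)\le\psi\big(t+o(t)\big)+\psi\big(\ell-t+o(t)\big)=\psi(\ell)+t\big(\psi'(0)-\psi'(\ell)\big)+o(t),
$$
which is impossible for small $t$. So (1) holds a.e.\ on $S$.

\medskip
{\bf Step 2.} Differentiability of the potential.

Take $\varphi$ as in \eqref{E:pot}. The set $P_1(\Gamma)\setminus S$ is covered by the compact sets
$$
D_k:=P_1\big(\{(x,y)\in\Gamma:\ |x|\le k,\ 1/k\le\sfd(x,y)\le k\}\big),\qquad k\in\N .
$$
By \eqref{E:pot} and \eqref{E:lip}, there is $L_k$ such that $\varphi(x')-\varphi(x)\le L_k|x'-x|$ for all $x,x'\in D_k$. Let $\varphi_k$ be a Euclidean Lipschitz extension of $\varphi|_{D_k}$ to $\R^3$. Almost every $x\in D_k\setminus S$ is a Euclidean density point of $D_k$ at which $\varphi_k$ is differentiable. Fix such an $x$, and define $(H,\Lambda)\in\R^2\times\R$ by
$$
\varphi_k\big(x\,(a,b)\big)=\varphi_k(x)-H\cdot a-\Lambda b+o(|a|+|b|).
$$

\medskip
{\bf Step 3.} Conclusion.

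Let $y$ be any point of $\Gamma(x)$ and set $\ell:=\sfd(x,y)>0$. By \eqref{E:pot},
$$
c(x',y)-c(x,y)\ge\varphi_k(x')-\varphi_k(x),\qquad\forall x'\in D_k .
$$
By Lemma \ref{L:lip}, both sides are Euclidean Lipschitz functions of $x'$ near $x$. By density, every $x'$ lies within Euclidean distance $o(|x'-x|)$ of $D_k$. Hence the inequality holds for all $x'$ near $x$, up to an error $o(|x'-x|)$. Using Lemma \ref{L:lip} once more,
$$
c(x',y)-c(x,y)=\psi'(\ell)\big(\sfd(x',y)-\ell\big)+o(|x'-x|).
$$
Therefore $(h,\lambda):=(H,\Lambda)/\psi'(\ell)$ is a covector of $(x,y)$. Proposition \ref{P:geo} gives $\|h\|_*=1$, that is $\psi'(\ell)=\|H\|_*$. Since $\psi'$ is injective, $\ell$ does not depend on $y$, and then neither does $(h,\lambda)$.
\end{proof}

\section{Main result}\label{S:main}

\begin{theorem}\label{T:selected}
Under the assumptions of Theorem \ref{T:main}, every selected plan is induced by a map.
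\end{theorem}

\begin{proof}
Let $\pi$ be a selected plan and let $\Gamma_*=\bigcup_j\Gamma_j$ be given by Lemma \ref{L:second}, with each $\Gamma_j$ compact. Since $\mu_0\ll\mm$, it suffices to show that $\Gamma_*(x)$ is a singleton for $\mm$-a.e.\ $x\in P_1(\Gamma_*)$.

\medskip
{\bf Step 1.} Regular points.

Let $\mathcal B$ be the family of closed Euclidean balls with rational centre and radius. For $j\in\N$, $B\in\mathcal B$ and $h$ flat, consider the compact set
$$
S_{j,B,h}:=P_1\big(\Gamma_j\cap R_h\cap(\Hei\times B)\big).
$$
The cosets $xV$ of the subgroup $V$ associated with $h$ are the parallel planes $\{s=\text{const}\}$. By Fubini's theorem and the density theorem in these planes, $\mm$-a.e.\ $x\in S_{j,B,h}$ is a point of two-dimensional density one of $S_{j,B,h}\cap xV$.

Call $x\in P_1(\Gamma_*)$ \emph{regular} if this is true for each of the countably many sets $S_{j,B,h}$ that contain it, and if the conclusion of Proposition \ref{P:plans} holds at $x$ for $\Gamma=\supp\pi$. Almost every point of $P_1(\Gamma_*)$ is regular.

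Suppose by contradiction that $x$ is regular and that $y_1\ne y_2$ belong to $\Gamma_*(x)$. By Proposition \ref{P:plans}, the two points have the same distance $\ell>0$ from $x$ and a common covector $(h,\lambda)$. By Proposition \ref{P:geo}, $\lambda=0$, $h$ is flat and $(x,y_1),(x,y_2)\in R_h$. We use the notation of Lemma \ref{L:face} for this $h$, and set
$$
g_i:=x^{-1}y_i\in\{s=\ell\},\qquad \xi:=\frac{g_1-g_2}2\in V\setminus\{0\},\qquad \bar g:=\frac{g_1+g_2}2 .
$$
By Lemma \ref{L:face}, $G(g_i)\le0$ and $G(\bar g)<0$.

\medskip
{\bf Step 2.} Choice of a nearby pair.

Fix $j$ with $(x,y_2)\in\Gamma_j$. For $n\ge2$ choose $B_n\in\mathcal B$ containing $y_2$, of diameter less than $1/n$. Then $x\in S_{j,B_n,h}$. The map $\delta\mapsto x\delta$ is an affine bijection from $V$ onto $xV$, and $x$ is regular. So there are $\tau_n\in(0,1/n)$ and $\delta_n\in V$ such that
$$
x_n:=x\delta_n\in S_{j,B_n,h},\qquad \big|\delta_n/\tau_n-A_\ell^{-1}\xi\big|<1/n .
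$$
Choose $y'_n\in B_n$ with $(x_n,y'_n)\in\Gamma_j\cap R_h$, and put
$$
g'_n:=x_n^{-1}y'_n,\qquad \ell_n:=s(g'_n)=\sfd(x_n,y'_n).
$$
Then $g'_n\to g_2$ and $\ell_n\to\ell$. In particular $\ell_n>0$ and $G(g'_n)\le0$ for large $n$. Moreover
\begin{equation}\label{E:dir}
\xi_n:=A_\ell\delta_n/\tau_n\to\xi,\qquad \xi'_n:=A_{\ell_n}\delta_n/\tau_n\to\xi .
\end{equation}

\medskip
{\bf Step 3.} Exchanging the destinations does not change the cost.

We have $x_n=x\delta_n$ and $x=x_n(-\delta_n)$, so \eqref{E:shift} gives
\begin{align*}
x_n^{-1}y_1&=g_1-\tau_n\xi_n=(1-\tau_n)\,g_1+\tau_n\,(g_1-\xi_n),\\
x^{-1}y'_n&=g'_n+\tau_n\xi'_n=(1-\tau_n)\,g'_n+\tau_n\,(g'_n+\xi'_n).
\end{align*}
The first line is a convex combination in the plane $\{s=\ell\}$, and the second in the plane $\{s=\ell_n\}$. By \eqref{E:dir}, both $g_1-\xi_n$ and $g'_n+\xi'_n$ converge to $\bar g$. Since $G$ is continuous on $\Hei$, it is negative at these two points for large $n$. By convexity, $G(x_n^{-1}y_1)\le0$ and $G(x^{-1}y'_n)\le0$. Lemma \ref{L:face}(1) then gives
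\begin{equation}\label{E:same}
\sfd(x_n,y_1)=\ell=\sfd(x,y_1),\qquad \sfd(x,y'_n)=\ell_n=\sfd(x_n,y'_n).
\end{equation}
Hence the pairs $(x,y_1),(x_n,y'_n)\in\Gamma_*$ satisfy \eqref{E:tie} for large $n$.

\medskip
{\bf Step 4.} The exchange lowers $\kappa$.

By \eqref{E:kappa}, \eqref{E:same} and \eqref{E:dir},
\begin{align*}
&\kappa(x_n,y_1)+\kappa(x,y'_n)-\kappa(x,y_1)-\kappa(x_n,y'_n)\\
&\qquad=\frac{|g_1-\tau_n\xi_n|^2-|g_1|^2}{1+\ell^4}+\frac{|g'_n+\tau_n\xi'_n|^2-|g'_n|^2}{1+\ell_n^4}\\
&\qquad=\tau_n\Big(\frac{2\,(g_2-g_1)\cdot\xi}{1+\ell^4}+o(1)\Big)
=\tau_n\Big(-\frac{4|\xi|^2}{1+\ell^4}+o(1)\Big).
\end{align*}
This is negative for large $n$, which contradicts Lemma \ref{L:second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
(1) Selected plans exist, and each is induced by a map by Theorem \ref{T:selected}. The average of two selected plans is selected. It can be induced by a map only if the two plans coincide, so the selected plan is unique.

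Since $c$ and $\kappa$ are symmetric, swapping the two factors turns this plan into a selected plan from $\mu_1$ to $\mu_0$. If $\mu_1\ll\mm$, the latter is induced by a map $T'$. Then $T'\circ T=Id$ $\mu_0$-a.e.\ and $T\circ T'=Id$ $\mu_1$-a.e.

(2) If the norm is strictly convex, no $h$ is flat. Let $\pi$ be any optimal plan. By Propositions \ref{P:plans} and \ref{P:geo}, for $\mu_0$-a.e.\ $x$ there is exactly one $\gamma\in\Geo(\Hei)$ with $\gamma_0=x$ and $(\gamma_0,\gamma_1)\in\supp\pi$. So every optimal plan is induced by a map, and uniqueness follows by averaging as before.
\end{proof}

We finish by showing that the selection in Theorem \ref{T:main}(1) is needed for every norm that is not strictly convex. A set of geodesics is \emph{non-branching} if any two of its elements that agree on some interval $[0,t]$, $t>0$, are equal. Following \cite{RS}, the space is \emph{essentially non-branching} if the following holds: whenever $\nu$ is a probability measure on $\Geo(\Hei)$ whose endpoints form a $\sfd^2$-optimal plan between absolutely continuous measures with finite second moments, $\nu$ is concentrated on a non-branching set.

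\begin{corollary}\label{C:equiv}
For a norm on $\R^2$ and a cost as in \eqref{E:cost}, the following are equivalent:
\begin{enumerate}
\item the norm is strictly convex;
\item the optimal plan is unique whenever $\mu_0\ll\mm$ and \eqref{E:K} is finite;
\item $(\Hei,\sfd,\mm)$ is essentially non-branching.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1). Then (2) is part of Theorem \ref{T:main}. The proof of that theorem, with $\psi(t)=t^2$, shows that any $\nu$ as above is concentrated on a Borel set of geodesics on which $\gamma\mapsto\gamma_0$ is injective. Such a set is non-branching, so (3) holds.

Assume now that some $h$ is flat, and use the notation of Lemma \ref{L:face}. Let $\varsigma,w_0,w_1,w_2,z_0,z_1,z_2$ be independent random variables, uniform on $[-\ve,\ve]$, and put
$$
X_i:=\big((\varsigma+\tfrac i2)\,\bar v+w_ie,\ z_i\big),\qquad i=0,1,2 .
$$
For $i=0,1$ the point $X_i^{-1}X_{i+1}$ lies in $\{s=\frac12\}$ and within $O(\ve)$ of $(\frac12\bar v,0)$, where $G<0$. For small $\ve$, Lemma \ref{L:face} gives $\sfd(X_i,X_{i+1})=\frac12$. Since $s(X_0^{-1}X_2)=1$, it follows that $\sfd(X_0,X_2)=1$.

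The laws $\mu_0$ of $X_0$ and $\mu_1$ of $X_2$ are absolutely continuous and compactly supported. By Jensen's inequality, every $\pi\in\Pi(\mu_0,\mu_1)$ satisfies
$$
\int c\,d\pi\ge\psi\Big(\int\big(s(y)-s(x)\big)\,d\pi\Big)=\psi(1).
$$
So the law of $(X_0,X_2)$ is optimal for every cost of the form \eqref{E:cost}. It is not induced by a map, hence it differs from the selected plan, and (2) fails.

Finally, concatenate measurably chosen geodesics from $X_0$ to $X_1$ and from $X_1$ to $X_2$. We obtain a random geodesic from $X_0$ to $X_2$ whose first half depends only on $(X_0,X_1)$. Given $(X_0,X_1)$, the endpoint $X_2$ has a non-atomic law. So the law of this geodesic is not concentrated on a non-branching set, and (3) fails.
\end{proof}

\end{document}
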